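\documentclass[12pt,a4paper]{amsart}
\usepackage[text={16cm,24.3cm}]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\TP}{{\mathbb{TP}}}
\newcommand{\Dr}{{\mathrm{Dr}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\one}{{\mathbf{1}}}

\title{Why Trees Determine Tropical Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Herrmann, Jensen, Joswig and Sturmfels showed that arrangements of
  metric trees classify the regular matroid subdivisions of
  $\Delta(3,n)$, and that the two fan structures on the Dressian
  $\Dr(3,n)$ agree. We give a short proof. It rests on the fact that
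  overlaying two matroid subdivisions creates no new vertices, and it
  compares the two fan structures in every rank at once.
\end{abstract}

\maketitle

\section{Introduction}

A tropical plane in $\TP^{n-1}$ meets each of the $n$ coordinate
hyperplanes in a tropical line, and a tropical line is a tree \cite{SS}.
The plane itself is dual to a regular matroid subdivision of the
hypersimplex $\Delta(3,n)$; see Speyer \cite{Spe}. Herrmann, Jensen,
Joswig and Sturmfels \cite[Theorem~4.4]{HJJS} proved that the shapes of
the $n$ trees carry exactly the same information as this subdivision.
The substance of their theorem is a statement about the Dressian, the
parameter space of tropical planes: the fan structure given by the three
term Pl\"ucker relations equals the one given by subdivisions.

The proof in \cite{HJJS} is an induction on $n$. Its main step analyzes
interior cells of codimension one as planar point configurations, in
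order to show that a proper refinement is visible on the boundary of
$\Delta(3,n)$. Olarte, Panizzut and Schr\"oter \cite{OPS} extended the
statement about fans to all matroids. They follow an edge path through a
cell, apply basis exchange, and distinguish cases according to the faces
met on the way; see Remark~\ref{rem:OPS}.

The proof given here replaces these local analyses by one identity. If
$u$ and $v$ lie in the same Pl\"ucker cone and $\varepsilon>0$ is small,
then
\[
  u \ = \ \varepsilon v + (u-\varepsilon v)
\]
expresses $u$ as a sum of two points of the Dressian. The subdivision of
such a sum refines the subdivision of each summand, because two matroid
polytopes intersect in a lattice polytope. So the subdivisions of $u$
and $v$ refine each other. No exchange axiom and no induction on $n$ is
needed.

The ingredients are known. The fact about intersections is due to
Edmonds \cite{Edm}, and we derive it in the standard way from the
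unimodularity of the vectors $e_i-e_j$; compare Danilov and Koshevoy
\cite{DK}. The fact about sums is a polyhedral form of Murota's
intersection theorem \cite[Theorem~8.17]{Mur}. In work on Dressians,
statements of this kind occur together with the equality of the two fans
\cite[Lemma~3.1]{AE}, or are deduced from it \cite[\S3]{BS}. Our
contribution is to argue in the opposite direction, which we have not
seen done before. Only the basic properties of regular subdivisions and
two textbook facts on trees are used without proof.

Section~\ref{sec:matroids} compares the two fans in arbitrary rank.
Section~\ref{sec:trees} translates the result into trees. This gives
\cite[Theorem~4.4]{HJJS} as Theorem~\ref{thm:trees} below, and we also
recover the quadratic growth of $\dim\Dr(3,n)$. In
Section~\ref{sec:restrict} the hypersimplex is replaced by any matroid
polytope.

\section{Matroid Subdivisions}\label{sec:matroids}

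For $X\subseteq[n]$ put $e_X=\sum_{i\in X}e_i\in\R^n$. The
\emph{hypersimplex} $\Delta=\Delta(d,n)$ is the convex hull of the
points $e_X$ with $|X|=d$. These are its vertices and its only integer
points. A \emph{root} is a vector $e_i-e_j$ with $i\ne j$. The convex
hull of some vertices of $\Delta$ is a \emph{matroid polytope} if each
of its edges is parallel to a root. By \cite{GGMS} this agrees with the
definition through bases, which we shall not need.

A \emph{weight function} $w$ is a real function on the vertices of
$\Delta$, and we write $w(X)$ for $w(e_X)$. If $\ell$ is an affine
function with $w-\ell\ge0$ at all vertices, then the convex hull of the
zeros of $w-\ell$ is the \emph{cell defined by $\ell$}. The cells form a
polytopal complex $\Sigma(w)$ with support $\Delta$, the \emph{regular
subdivision} induced by $w$; see \cite{DRS}. It is a \emph{matroid
subdivision} if all cells are matroid polytopes. The relatively open
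cones of the \emph{secondary fan} are the classes of weight functions
inducing the same subdivision.

Let $|S|=d-2$ and let $i,j,k,l\notin S$ be distinct. The six vertices
$e_{Sij},\dots,e_{Skl}$, where $Sij=S\cup\{i,j\}$, span a face of
$\Delta$ which we call an \emph{octahedron}. Its three diagonals meet in
its center, and their \emph{weights} are
\begin{equation}\label{eq:three}
  w(Sij)+w(Skl)\,,\qquad w(Sik)+w(Sjl)\,,\qquad w(Sil)+w(Sjk)\,.
\end{equation}
A diagonal is \emph{tight} for $w$ if its weight is the minimum of these
three numbers. Thus the tight diagonals record the initial forms of the
three term Pl\"ucker relations. The \emph{Dressian} $\Dr(d,n)$ consists
of all $w$ for which each octahedron has at least two tight diagonals.
The relatively open cones of its \emph{Pl\"ucker fan structure} are the
classes of points with the same tight diagonals.

\begin{lem}\label{lem:center}
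  The smallest cell $C$ of $\Sigma(w)$ containing the center $c$ of an
  octahedron is the convex hull of the tight diagonals of that
  octahedron.
\end{lem}

\begin{proof}
  Write $c$ as a convex combination of all vertices of $C$, with
  positive coefficients. Such a combination can involve only vertices of
  the octahedron, and opposite vertices have equal coefficients. So $C$
  is the convex hull of some diagonals. If $\ell$ defines $C$, then each
  diagonal has weight at least $2\ell(c)$, with equality exactly when it
  lies in $C$.
\end{proof}

The next result makes the Dressian a subfan of the secondary fan, and so
gives it its \emph{secondary fan structure}. It is the common starting
point of \cite{HJJS}, \cite{OPS} and this paper. For completeness we
include Speyer's argument.

\begin{prop}[{Speyer \cite[Proposition~2.2]{Spe}}]\label{prop:speyer}
  The subdivision $\Sigma(w)$ is a matroid subdivision if and only if
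  $w\in\Dr(d,n)$.
\end{prop}

\begin{proof}
  Say that the segment $[e_A,e_B]$ has \emph{length} $|A\setminus B|$.
  Segments of length one are those parallel to roots, and segments of
  length two are the diagonals of octahedra. By Lemma~\ref{lem:center},
  $w\in\Dr(d,n)$ if and only if $\Sigma(w)$ has no edge of length two.

  It remains to rule out that the least length $k>1$ of an edge
  $E=[e_A,e_B]$ of $\Sigma(w)$ is at least three. Let $F$ be the face of
  $\Delta$ whose vertices $e_X$ satisfy
  $A\cap B\subseteq X\subseteq A\cup B$. As $E$ is not an edge of
  $\Delta$, we have $\dim F\ge2$, so $E$ is an edge of a two-dimensional
  cell $G\subseteq F$. Two vertices of $F$ span a segment of length at
  most $k$, and if the length is $k$ then it has the same midpoint as
  $E$. Hence all other edges of $G$ have length one. The polygon $G$
  projects injectively to some two coordinates, so it is a triangle or a
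  parallelogram. This forces $k\le2$.
\end{proof}

We come to the proof proper, which takes three short steps.

\begin{lem}[Edmonds \cite{Edm}]\label{lem:edmonds}
  The intersection of two matroid polytopes $P,Q\subseteq\Delta$ is the
  convex hull of their common vertices.
\end{lem}

\begin{proof}
  It suffices to show that each vertex $x$ of $P\cap Q$ is an integer
  point. Replace $P$ and $Q$ by their faces having $x$ in the relative
  interior, and let $U$ and $W$ be the linear spaces parallel to these
  faces. Since $x$ is a vertex, $U\cap W=0$. Each of $U$ and $W$ is
  spanned by edge directions, so it has a basis of roots. The union of
  the two bases is linearly independent, and hence forms the edge set of
  a forest on $[n]$. Every integer vector in $U\oplus W$ has integer
  coefficients in this basis: the coefficient of $e_i-e_j$ is the sum of
  the coordinates over the component of $i$ that remains when the edge
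  $ij$ is deleted. Apply this to $q-p=(x-p)+(q-x)$, where $p$ and $q$
  are vertices of $P$ and $Q$. The summand $x-p\in U$ is integral, and
  so is $x$.
\end{proof}

\begin{prop}\label{prop:sum}
  If $v,w\in\Dr(d,n)$ then $\Sigma(v+w)$ refines $\Sigma(v)$.
\end{prop}

\begin{proof}
  Let $P\in\Sigma(v)$ and $Q\in\Sigma(w)$ be defined by $\ell$ and $m$.
  The function $(v-\ell)+(w-m)$ is non-negative, and its zeros are the
  common vertices of $P$ and $Q$. By Proposition~\ref{prop:speyer} and
  Lemma~\ref{lem:edmonds} their convex hull is $P\cap Q$. So $P\cap Q$
  is a cell of $\Sigma(v+w)$. These cells cover $\Delta$, and therefore
  every maximal cell of $\Sigma(v+w)$ is among them.
\end{proof}

\begin{thm}\label{thm:fans}
  Two points $u,v\in\Dr(d,n)$ induce the same subdivision if and only if
  they have the same tight diagonals. That is, the secondary and
  Pl\"ucker fan structures on $\Dr(d,n)$ are equal.
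\end{thm}

\begin{proof}
  By Lemma~\ref{lem:center} the subdivision determines the tight
  diagonals. Conversely, suppose that $u$ and $v$ have the same tight
  diagonals. In each octahedron these have equal weights for
  $u-\varepsilon v$, and for small $\varepsilon>0$ any other diagonal
  still has larger weight. Hence $u-\varepsilon v\in\Dr(d,n)$.
  Proposition~\ref{prop:sum}, applied to $\varepsilon v$ and
  $u-\varepsilon v$, shows that $\Sigma(u)$ refines
  $\Sigma(\varepsilon v)=\Sigma(v)$. By symmetry $\Sigma(v)$ refines
  $\Sigma(u)$.
\end{proof}

\begin{example}
  Proposition~\ref{prop:sum} needs both summands to lie in the Dressian.
  On $\Delta(2,4)$ let $v$ be $1$ at $e_{12}$ and $0$ elsewhere. Then
  $\Sigma(v)$ consists of two pyramids over a square, while $\Sigma(-v)$
  has the diagonal $[e_{12},e_{34}]$ as an edge. This edge pierces the
  square in a point that is not integral, and the trivial subdivision
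  $\Sigma(v-v)$ does not refine $\Sigma(v)$. \qed
\end{example}

\section{Tree Arrangements}\label{sec:trees}

Our trees have labeled leaves and no nodes of degree two. A \emph{metric
tree} has non-negative edge lengths, and as usual interior edges of
length zero are contracted. Four distinct leaves $j,k,l,m$ induce a
\emph{quartet}. This is either a star or one of the three trees
$jk|lm$, $jl|km$, $jm|kl$, where the bar stands for the interior edge.
If $\delta$ is the distance between leaves, then the quartet can be read
off from
\begin{equation}\label{eq:four}
  \delta(j,k)+\delta(l,m)\,,\qquad \delta(j,l)+\delta(k,m)\,,\qquad
  \delta(j,m)+\delta(k,l)\,.
\end{equation}
For a star the three sums are equal. For $jk|lm$ the last two are equal
and the first is smaller. We use two classical facts; see \cite{Bun} and
\cite[Chapters~6 and~7]{Phylo}.
\begin{itemize}
\item[(T1)] A finite metric $\delta$ is the distance between the leaves
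  of a metric tree if and only if, for any four distinct points, the
  maximum in \eqref{eq:four} is attained at least twice.
\item[(T2)] Two trees with the same leaves and the same quartets are
  equal as leaf-labeled trees.
\end{itemize}

Fix $n\ge4$. Following \cite{HJJS}, a \emph{metric tree arrangement}
$T=(T_1,\dots,T_n)$ consists of metric trees $T_i$ with leaves
$[n]\setminus\{i\}$ whose distances satisfy
$\delta_i(j,k)=\delta_j(k,i)=\delta_k(i,j)$ for all distinct $i,j,k$.
Forgetting the edge lengths leaves a tuple of labeled trees, the
\emph{abstract tree arrangement} of $T$. Two metric tree arrangements
are \emph{equivalent} if these tuples agree. The symmetry of the
distances allows us to define a weight function on $\Delta(3,n)$ by
\[
  \pi_T(ijk) \ = \ -\delta_i(j,k)\,.
\]
The sign turns the maximum in \eqref{eq:four} into the minimum in
\eqref{eq:three}.

\begin{lem}\label{lem:trees}
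  Each $\pi_T$ lies in $\Dr(3,n)$, and each point of $\Dr(3,n)$ differs
  from some $\pi_T$ by a constant. Two arrangements $T$ and $T'$ are
  equivalent if and only if $\pi_T$ and $\pi_{T'}$ have the same tight
  diagonals.
\end{lem}

\begin{proof}
  An octahedron of $\Delta(3,n)$ is given by $S=\{i\}$ and four further
  elements $j,k,l,m$. The weights of its diagonals for $\pi_T$ are the
  negatives of the sums \eqref{eq:four} for $\delta_i$. So
  $\pi_T\in\Dr(3,n)$, and knowing the tight diagonals of $\pi_T$ is the
  same as knowing the quartets of all the trees $T_i$. The last claim
  now follows from (T2).

  Given $\pi\in\Dr(3,n)$, choose $\gamma>3\max|\pi|$ and put
  $\delta_i(j,k)=\gamma-\pi(ijk)$ for distinct $i,j,k$. These numbers
  are positive and each is less than twice any other, so $\delta_i$ is a
  metric on $[n]\setminus\{i\}$. By (T1) it comes from a metric tree
  $T_i$. These trees form an arrangement $T$ with $\pi_T=\pi-\gamma$.
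\end{proof}

This completes the dictionary, and we obtain the theorem of Herrmann,
Jensen, Joswig and Sturmfels.

\begin{thm}[{\cite[Theorem~4.4]{HJJS}}]\label{thm:trees}
  The map $T\mapsto\Sigma(\pi_T)$ induces a bijection from the
  equivalence classes of arrangements of $n$ metric trees to the regular
  matroid subdivisions of $\Delta(3,n)$. The secondary and Pl\"ucker fan
  structures on $\Dr(3,n)$ are equal.
\end{thm}

\begin{proof}
  The second assertion is Theorem~\ref{thm:fans} for $d=3$. Adding a
  constant to a weight function does not change its subdivision. So, by
  Proposition~\ref{prop:speyer} and Lemma~\ref{lem:trees}, the
  subdivisions $\Sigma(\pi_T)$ are exactly the regular matroid
  subdivisions of $\Delta(3,n)$. By Theorem~\ref{thm:fans} and
  Lemma~\ref{lem:trees}, we have $\Sigma(\pi_T)=\Sigma(\pi_{T'})$ if and
  only if $T$ and $T'$ are equivalent.
\end{proof}

On the facet $x_i=1$ of $\Delta(3,n)$ the function $\pi_T$ restricts to
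$-\delta_i$. Thus $T_i$ is the tree dual to the subdivision of this
facet, and the bijection is the one in \cite{HJJS}.

The trees also give a quick proof of the dimension estimate in that
paper, without any bound on the number of cells of a subdivision. The
lower bound uses the codes of Graham and Sloane \cite{GS}. For sharper
results, in all ranks, see \cite{JS,Pen}.

\begin{cor}[{\cite[Theorem~3.6]{HJJS}}]
  We have $\dim\Dr(3,n)=\Theta(n^2)$.
\end{cor}

\begin{proof}
  Factoring out the lineality space changes the dimension by $O(n)$, so
  we work with the fan in $\R^{\binom n3}$. By Lemma~\ref{lem:trees},
  the points of a Pl\"ucker cone are linear functions of one constant
  and the edge lengths of $n$ fixed trees. Each tree has at most $2n-5$
  edges, so the dimension is at most $n(2n-5)+1$.

  Now sort the triples in $[n]$ by their sum modulo $n$. Some class has
  at least $\frac1n\binom n3$ members, and no two of them share two
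  elements. A non-negative weight function supported on this class
  therefore vanishes on two diagonals of each octahedron, and so lies in
  $\Dr(3,n)$. Hence the dimension is at least $(n-1)(n-2)/6$.
\end{proof}

\section{Restricting to a Matroid}\label{sec:restrict}

Let $P_\cM\subseteq\Delta(d,n)$ be the polytope of a matroid $\cM$, and
consider weight functions on its vertices. Keep only the diagonals with
both ends in $P_\cM$, and only the octahedra having such a diagonal. A
diagonal is tight if it has least weight among those kept in its
octahedron. Asking for two tight diagonals in each of these octahedra
defines the Dressian $\Dr(\cM)$, in the form used in \cite{OPS}, together
with its Pl\"ucker fan structure.

\begin{thm}[Olarte, Panizzut and Schr\"oter \cite{OPS}]
  For every matroid $\cM$, the secondary and Pl\"ucker fan structures on
  $\Dr(\cM)$ are equal.
\end{thm}

\begin{proof}
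  Read $P_\cM$ for $\Delta$ in the five proofs of
  Section~\ref{sec:matroids}. The center of each octahedron that we kept
  lies in $P_\cM$, as Lemma~\ref{lem:center} requires. Beyond this, the
  proofs use only that the integer points of $\Delta$ are its vertices,
  that these are $0/1$-vectors with coordinate sum $d$, and that its
  edges are parallel to roots. All of this holds for $P_\cM$.
\end{proof}

\begin{remark}\label{rem:OPS}
  The proof in the arXiv version of \cite{OPS} takes an edge path
  $q_1,\dots,q_{i+1}$ in a cell of one subdivision, and a cell $\sigma$
  of the other subdivision containing $q_1,\dots,q_i$. If the face
  spanned by $q_{i-1}$ and $q_{i+1}$ is a triangle, a square or a
  pyramid, then it cannot be subdivided, and from this it is inferred to
  be a face of $\sigma$. As far as we can see, this reasoning places the
  face only in \emph{some} cell of the second subdivision, and a further
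  argument is needed to make that cell contain the whole path. No such
  step arises above, since Proposition~\ref{prop:sum} treats entire
  cells at once.
\end{remark}

\end{document}
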